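\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{{\cal D}}
\newcommand{\LL}{{\cal L}}
\newcommand{\q}{\mathfrak q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf All ``classical'' orthogonal polynomials\\[2mm] of the Sheffer calculus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all lowering operators of Sheffer type that take some family of orthogonal polynomials to another such family, together with all these families. The operator depends on two arbitrary power series. In particular, it may be any translation-invariant operator that annihilates constants. Besides the cases known since Hahn and Meixner, the list consists of one elliptic family, its two degenerations, and four families obtained by deleting masses from the Meixner weight. The elliptic family has positive members, among them the Stieltjes--Carlitz polynomials.
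\end{abstract}

\section{Introduction}

Two properties distinguish the families of the Askey scheme \cite{KLS} among the solutions of a three-term recurrence relation
\begin{equation}\label{rec}
xP_n(x)=P_{n+1}(x)+b_nP_n(x)+u_nP_{n-1}(x),\qquad u_n\ne0 .
\end{equation}
They are eigenfunctions of an operator acting on $x$. They also have the Hahn property: a suitable ``derivative'' $\D$ takes them to another family of orthogonal polynomials. Either property can serve to define the word ``classical'', and the outcome depends on which operators are admitted. Vinet and Zhedanov \cite{VZ} showed that, once the reflection is allowed, a family absent from the scheme acquires both properties. These are the little $-1$ Jacobi polynomials, and $\D$ is then the Dunkl operator. One would like to know what else is missing.

For the first property and differential operators of any order, the answer was recently obtained by Castillo and Shapiro \cite{CS}. The Hahn property has mostly been studied for one operator at a time. Powers of the derivative were treated by Hahn \cite{Hahn}, powers of the difference operator in \cite{KLP}, and the Dunkl operator in \cite{BG}, \cite{BH}. Differential operators of finite order were considered in \cite{KY}. Very recently Esstafa and Sfaxi \cite{ES} examined the translation-invariant operator $\partial_x(1-\partial_x)^{-1}$. Zhedanov \cite{Zh} proposed to regard the operator itself as an unknown. He considered the operators $\D x^n=\mu_nx^{n-1}$, which are covariant under dilations, and found a solution in elliptic functions.

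Here we solve the problem with an unknown operator for the other basic class of the umbral calculus \cite{Roman}, the operators that take one Sheffer sequence to another. This class contains all translation-invariant operators. We assume no positivity, no finiteness of the order, no convergence and no genericity.

The result is Theorem~\ref{main}. It shows that exactly one family of these classical polynomials is not built from elementary functions. That family is elliptic, and its polynomials first arose from solutions of the Toda chain \cite{VZ2}, \cite{Zh2}. It contains the Stieltjes--Carlitz polynomials \cite{Car}, and it can be viewed as a continuous counterpart of the example in \cite{Zh}.

The proof extracts an algebraic curve from a space of formal series. This follows the spirit of Krichever's theory \cite{Kr} and of Wilson's description of such spaces by conditions at finitely many points \cite{Wil}. Working modulo finite-dimensional subspaces is an idea of Tate \cite{Tate}. The $q$-derivative, the Askey--Wilson operator and the Dunkl operator are not of Sheffer type, and the theorem does not cover them.

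\section{Sheffer operators and the list of solutions}

Let $\LL$ be a complex linear functional on polynomials. We call it regular if all its Hankel determinants are nonzero. It then has monic orthogonal polynomials $P_n(x)$, which satisfy \eqref{rec}. We describe $\LL$ by the formal series
$$g(t)=\LL(e^{xt}).$$
Fix an integer $r\ge1$ and two formal series $f=t^r+O(t^{r+1})$ and $\varphi=t+O(t^2)$. The corresponding {\it Sheffer lowering operator} acts on polynomials in $x$ by
\begin{equation}\label{defD}
\D\,e^{xt}=f(t)\,e^{x\varphi(t)} .
\end{equation}
When $\varphi=t$ we have $\D=f(\partial_x)$. The polynomials
$$Q_n(x)=\frac{n!}{(n+r)!}\,\D P_{n+r}(x)$$
are monic of degree $n$. We say that $\D$ and $\LL$ form a {\it Hahn pair} if $\LL$ is regular and the $Q_n$ are orthogonal for some regular functional.

A shift of the variable in $P_n$ multiplies $f$ and $g$ by $e^{ct}$. A shift in $Q_n$ multiplies $f$ by $e^{c\varphi}$. A common dilation rescales $t$ and $\varphi$. Pairs related in these ways are called equivalent, and constant factors in $f$ and $g$ are ignored.

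Orthogonal polynomials with a generating function $\sum P_n(x)y^n/n!=A(y)e^{xT(y)}$ form the {\it Meixner class}. By \cite{Mei} they are the Hermite, Laguerre, Charlier, Meixner and Meixner--Pollaczek polynomials.

\begin{thm}\label{main}
Every Hahn pair is equivalent to one of the following.
\begin{enumerate}
\item[\rm I.] $\D$ is the $r$-th derivative or the $r$-th difference: $\varphi=t$, and $f=t^r$ or $f=(e^t-1)^r$.

\item[\rm II.] $P_n$ and $Q_n$ are any two families of the Meixner class.

\item[\rm III.] $\varphi=t$ and
$$f=\left(\frac{[t]}{[t+\alpha]}\right)^r,\qquad g=\frac{[t+\beta]}{[t+\alpha]},\qquad [\alpha]\ne0,$$
where $[t]$ is the Weierstrass function $\sigma(t)$, or $\sinh t$, or $t$.

\item[\rm IV.] $\varphi=t$, $f=H_{-1}^{\,r}$ and $g=H_\lambda$, where
$$H_\lambda=(1+\lambda e^t)(1-\epsilon e^t)^{\lambda/\epsilon},\qquad\epsilon\ne1 .$$
For $\epsilon=0$ the last factor is $\exp(-\lambda e^t)$.

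\item[\rm V.] For parameters $a,b,c,d$ with $b\ne d$, define series $z,\varphi,E,\tilde E$ in $t$ by $z(0)=E(0)=\tilde E(0)=1$, $\varphi(0)=0$ and
$$z'=z(d-bz),\qquad \varphi'=\frac{d-bz}{d-r-(b-r)z},$$
$$E'/E=(ad-bc)z,\qquad \tilde E'/\tilde E=\bigl(a(d-r)-(b-r)(c+r)\bigr)z\varphi' .$$
Then $f=(1-z)^rE/\tilde E$ and $g=\pi(z)E$, with one of three choices:
$$\begin{array}{lll}
\mbox{\rm(a)}& c=-d, & \pi=1-(a+b)z;\\
\mbox{\rm(b)}& c=-d,\ \ a=d-b, & \pi=2-2dz+(d^2-b)z^2;\\
\mbox{\rm(c)}& c=-d-1,\ \ a=d-b,\quad & \pi=2d-(d^2+b)z.
\end{array}$$
\end{enumerate}
Conversely, any two families of the Meixner class form a Hahn pair. In cases {\rm III--V} the $Q_n$ satisfy a three-term recurrence relation whenever $\LL$ is regular, and one obtains a Hahn pair for all parameters outside countably many hypersurfaces.
\end{thm}

The polynomials of case I are known, and we only quote the result. If $P_n$ and their $r$-th derivatives (respectively, differences) are orthogonal, then $P_n$ are the classical polynomials of a continuous (respectively, discrete) variable, and conversely \cite{Hahn}, \cite{KY}, \cite{KLP}. The operator of \cite{ES} is the case $[t]=t$, $r=1$ of III.

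We prove the direct statement in Sections 3--6 and the converse in Section 7.

\section{Two differential operators and an algebraic curve}

Put $h_n=\LL(P_n^2)$ and
$$m_n(t)=\LL\bigl(P_n(x)e^{xt}\bigr)=P_n(\partial_t)\,g=\frac{h_n}{n!}\,t^n+O(t^{n+1}).$$
Then
\begin{equation}\label{exp}
e^{xt}=\sum_{n\ge0}P_n(x)\,m_n(t)/h_n ,
\end{equation}
and the operator $X=\partial_t$ acts by
\begin{equation}\label{Xm}
Xm_n=m_{n+1}+b_nm_n+u_nm_{n-1}.
\end{equation}
Let $W_n$ be the span of $m_0,\dots,m_n$, which is also the span of $g,Xg,\dots,X^ng$. Let $W$ be the union of the $W_n$. For a space $U$ of series, $U[j]$ denotes the subspace of those divisible by $t^j$.

Applying $\D$ to \eqref{exp} gives
\begin{equation}\label{Dexp}
f(t)e^{x\varphi(t)}=\sum_{n\ge r}\gamma_nQ_{n-r}(x)\,m_n(t),\qquad \gamma_n=\frac{n!}{(n-r)!\,h_n}.
\end{equation}
The left side is an eigenfunction, with eigenvalue $x$, of the operator
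$$Y=\rho\,\partial_t+s,\qquad \rho=\frac1{\varphi'}=1+O(t),\qquad s=-\rho\,\frac{f'}{f}=-\frac rt+O(1).$$
This operator preserves $t^r\C[[t]]$. By \eqref{Dexp}, its matrix on the series $\gamma_nm_n$ is the transpose of the matrix of multiplication by $x$ on the $Q_{n-r}$. Hence we have

\begin{pr}\label{crit}
The $Q_n$ satisfy a three-term recurrence relation if and only if $YW_n[r]\subset W_{n+1}$ for all $n\ge r$. In this case
\begin{equation}\label{Ym}
Ym_n=\eta_nm_{n+1}+c_nm_n+\xi_nu_nm_{n-1},\qquad \xi_n=1-\frac rn,\quad n\ge r,
\end{equation}
and the $Q_n$ are orthogonal if and only if all $\eta_n$ are nonzero.
\end{pr}

Until the end of Section 6 we assume \eqref{Ym}. The first step is to eliminate the derivative from $X$ and $Y$.

\begin{pr}\label{lie}
The Lie algebra generated by $X$ and $Y$ contains the operator of multiplication by a nonconstant Laurent series $\Omega$.
\end{pr}
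\pf The algebra contains $Y_j={\rm ad}_X^{\,j}\,Y=\rho^{(j)}\partial_t+s^{(j)}$. Here $\rho^{(j)}$ is a power series, while $s^{(j)}$ has a pole of order $j+1$. Put $\Delta=\rho'\rho'''-(\rho'')^2$. If $\Delta=0$, then $\rho''=c\rho'$ for a constant $c$, and we take $\Omega=Y_2-cY_1=s''-cs'$.

Let $\Delta\ne0$. Any four operators $A_i=v_i\partial_t+p_i$ satisfy
\begin{equation}\label{alt}
\sum{\rm sgn}(ijkl)\,\bigl[[X,[A_i,A_j]],[A_k,A_l]\bigr]=-8\;v\wedge v'\wedge v''\wedge p' .
\end{equation}
The sum is over the permutations of $1,2,3,4$, and the right side is a determinant formed from the vectors $v=(v_i)$ and $p=(p_i)$. Indeed, the commutators $[A_i,A_j]$ are the components of $\omega\partial_t+\chi$, where $\omega=v\wedge v'$ and $\chi=v\wedge p'$. So the left side is
$$4(\omega'\wedge\omega'-\omega\wedge\omega'')\,\partial_t+4(\omega'\wedge\chi'-\omega\wedge\chi'').$$
The first two products vanish, and $\omega\wedge\chi''=-\omega'\wedge\chi'=v\wedge v'\wedge v''\wedge p'$.

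For the four operators $X,Y,Y_1,Y_j$ the determinant is $\Delta\,s^{(j+1)}+O(t^{-3})$. It has a pole when $j$ is large.\qed

Call a linear operator $L$ on $\C((t))$ {\it bounded} if $\dim(W_n+LW_n)-\dim W_n$ stays bounded as $n\to\infty$. Sums and products of bounded operators are bounded. By \eqref{Xm} and \eqref{Ym}, $X$ and $Y$ are bounded. Let $S$ be the set of Laurent series that are bounded as multiplication operators.

\begin{pr}\label{field}
The set $S$ is a field, closed under $\partial_t$ and containing $\rho$ and $s$. It is a finite extension of $\C(\Omega)$.
\end{pr}
\pf The spaces $W_n+F^{-1}W_n$ and $FW_n+W_n$ have equal dimensions, so $S$ is a field. It contains $F'=[X,F]$ together with $F$. It contains $\Omega$ and $[Y,\Omega]=\rho\,\Omega'$, hence $\rho$, hence $s=Y-\rho X$.

For a finite-dimensional space $U$ put $U_1=\{m\in U:\Omega m\in U\}$. As $m$ runs through a basis of $U_1$, the elements $\Omega\otimes m-1\otimes\Omega m$ lie in the kernel of the product map $\C(\Omega)\otimes U\to\C((t))$. They are independent over $\C(\Omega)$, because their coefficients of $\Omega$ are independent. Therefore
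$$\dim_{\C(\Omega)}\C(\Omega)U\le\dim U-\dim U_1=\dim(U+\Omega U)-\dim U .$$
Taking $U=W_n$, we see that $\C(\Omega)W$ has a finite dimension $N$ over $\C(\Omega)$.

Now let $F_0,\dots,F_N\in S$. For large $n$ there is a nonzero $m\in W_n$ with all $F_im\in W_n$. So the $F_i$ are dependent over $\C(\Omega)$.\qed

Thus $S$ is the field of rational functions on a smooth projective curve $C$, and $\partial_t$ is a rational vector field on $C$. The order in $t$ defines a point $o\in C$. Since $s$ has a simple pole there, $1/s$ is a local parameter at $o$, and $\partial_t$ is regular and nonzero at $o$.

We record one remark for later use.
\begin{equation}\label{ric}
\mbox{If $\rho=1$ and $s'$ is a polynomial in $s$, then we are in case I.}
\end{equation}
Indeed, the poles at $t=0$ show that $s'-s^2/r$ has degree at most one in $s$. Writing $f=f_1^r$, we have $s=-rf_1'/f_1$ and $s'-s^2/r=-rf_1''/f_1$. So $f_1$ solves a second-order linear equation with constant coefficients and vanishes at $0$. Up to equivalence it is $t$ or $e^t-1$.

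\section{The case $g'/g\notin S$ and the operators of Hahn}

Eliminating the derivative from \eqref{Xm} and \eqref{Ym} gives
\begin{equation}\label{three}
(\rho-\eta_n)m_{n+1}+(s+\rho b_n-c_n)m_n+u_n(\rho-\xi_n)m_{n-1}=0,\qquad n\ge r .
\end{equation}
Eliminating $m_{n-1}$ or $m_{n+1}$ instead gives
\begin{equation}\label{ladder}
\begin{split}
(\rho-\xi_n)m_n'&=(c_n-\xi_nb_n-s)m_n+(\eta_n-\xi_n)m_{n+1},\\
(\rho-\eta_n)m_n'&=(c_n-\eta_nb_n-s)m_n+(\xi_n-\eta_n)u_nm_{n-1}.
\end{split}
\end{equation}
Note that $\rho-\xi_n$ is a nonzero series, because $\rho(0)=1$.

\begin{pr}\label{ranktwo}
If $g'/g\notin S$, then we are in case {\rm I}.
\end{pr}
\pf Suppose that $m_{n+1}\in Sm_n$ for some $n\ge r$. By \eqref{ladder} the line $Sm_n$ is stable under $\partial_t$. By \eqref{Xm} it then contains $m_{n-1},\dots,m_0$, so that $g'/g\in S$. Hence $m_n$ and $m_{n+1}$ are independent over $S$ for all $n\ge r$.

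Now \eqref{three} shows that $\rho-\eta_n\ne0$ for $n>r$, and that all the pairs $m_n,m_{n+1}$ span the same plane over $S$. This plane is stable under $\partial_t$. In its exterior square the elements $\omega_n=m_n\wedge m_{n+1}$ satisfy
$$\omega_n=u_n\,\frac{\rho-\xi_n}{\rho-\eta_n}\,\omega_{n-1}\quad(n>r),\qquad \omega_n'=\theta_n\omega_n\quad(n\ge r),$$
where, by \eqref{ladder},
\begin{equation}\label{theta}
\theta_n=\frac{c_n-\xi_nb_n-s}{\rho-\xi_n}+\frac{c_{n+1}-\eta_{n+1}b_{n+1}-s}{\rho-\eta_{n+1}} .
\end{equation}
Consequently
\begin{equation}\label{dtheta}
\theta_n-\theta_{n-1}=\frac{\rho'}{\rho-\xi_n}-\frac{\rho'}{\rho-\eta_n},\qquad n>r .
\end{equation}

Assume that $\rho$ is not constant, and look at $t=0$. The first term of \eqref{theta} is $n/t+O(1)$. The second has a simple pole with residue $r/(1-\eta_{n+1})$ if $\eta_{n+1}\ne1$, and a multiple pole otherwise. The right side of \eqref{dtheta} has at most a simple pole, and none if $\eta_n\ne1$. So either $\eta_n=1$ for all $n>r$, or $n+r/(1-\eta_n)$ is constant for $n>r$. Since $r/(1-\xi_i)=i$, in both cases $\xi_i$ differs from every $\eta_n$ with $n>r$, once $i$ is large.

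The numbers $\xi_i$ are distinct. So for large $i$ there is a point of $C$ where $\rho=\xi_i$, the functions $s,\theta_r,\rho'$ are finite, and $\rho'\ne0$. Summing \eqref{dtheta}, we find that $\theta_{i+1}$ has a pole at this point. By \eqref{theta} it is finite there. This contradiction shows that $\rho=1$.

Take $n\ge r+2$. The series $s'm_n=[X,Y]m_n$ is a linear combination of $m_{n-2},\dots,m_{n+2}$. By \eqref{three} it equals $A(s)m_n+B(s)m_{n+1}$ with polynomials $A$ and $B$. Independence over $S$ gives $s'=A(s)$, and \eqref{ric} applies.\qed

\section{The case $g'/g\in S$ and curves of genus at most one}

From now on $g'/g\in S$, so that $W\subset Sg$. For a point $\q\in C$ and $m\in Sg$, call $\nu_\q(m)=\ord_\q(m/g)$ the order of $m$ at $\q$.

In a local parameter $y\in S$ at $\q$, each of the operators $X,Y$ has the form $Fg\mapsto(A\,dF/dy+BF)g$. Put
$$\kappa=\min(\ord_\q A-1,\ \ord_\q B).$$
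The operator sends an element of order $j$ to one of order $j+\kappa$. There is at most one {\it exceptional} value of $j$, for which the order of the image is larger. If $\kappa\ge-1$, the vector field $A\,d/dy$ is holomorphic at $\q$.

\begin{pr}\label{local}
{\rm(i)} There is exactly one point $p\in C$ at which the orders on $W$ are unbounded below, and $\nu_p(m_n)=-n$.

{\rm(ii)} The vector fields $\partial_t$ and $\rho\,\partial_t$ are holomorphic on $C$. Hence the genus $\mathsf g$ of $C$ is $0$ or $1$.

{\rm(iii)} Put
$$V=\{m\in Sg:\ \nu_\q(m)\ge\min\nu_\q(W)\mbox{ for all }\q\ne p\},\qquad \delta=-\sum_{\q\ne p}\min\nu_\q(W).$$
Then $W$ has codimension $\delta-\mathsf g$ in $V$. Moreover $XV\subset V$ and $YV[r]\subset V[r]$.
\end{pr}
\pf (i) At all but finitely many points $X$ preserves the condition $\nu_\q\ge0$, so the least order on $W$ is $0$. Since $W$ is infinite-dimensional, the orders must be unbounded below at some point $p$.

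At such a point $X$ has $\kappa<0$, and the orders of $X^ng$ eventually fall below the exceptional value. So for large $n$ all elements of $W_n\setminus W_{n-1}$ have order $n\kappa+{\rm const}$.

Let $F\in S$ have a simple zero at $p$. Since $F$ is bounded, there are $m\in W_n\setminus W_{n-1}$ with $n$ arbitrarily large and $Fm\in W$. Let $Fm\in W_{n'}\setminus W_{n'-1}$. Then $n'$ is also large, and $\kappa(n'-n)=1$. So $\kappa=-1$ and $n'=n-1$. If there were a second such point, we could choose $F$ finite and nonzero there, and we would get $n'=n$.

Finally, the orders of $X^ng$ at $p$ never reach an exceptional value $j$, since $X$ would then preserve the condition $\nu_p\ge j$. Hence $\nu_p(m_n)=-n$.

(ii) At $p$ both operators have $\kappa\ge-1$, by (i), \eqref{Xm} and \eqref{Ym}.

Let $\q\ne p$. The number of orders attained on a finite-dimensional space equals its dimension. The local parameter $y$ is a bounded operator, so the number of $j\in\nu_\q(W_n)$ with $j+1\notin\nu_\q(W_n)$ is bounded in $n$. Therefore $\nu_\q(W)$ has only finitely many elements $j$ with $j+1\notin\nu_\q(W)$. Being infinite and bounded below, it contains all large integers. So does $\nu_\q(W[r])$.

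Consider $X$ acting on $W$, or $Y$ acting on $W[r]$. If $\kappa<0$, the least order attained in each residue class modulo $\kappa$ must be exceptional. Hence $\kappa\ge-1$, and if $\kappa=-1$ the least order $j_0$ is exceptional. This proves (ii). It also shows that the operator preserves the condition $\nu_\q\ge j_0$.

(iii) For large $n$, the elements of $V$ with $\nu_p\ge-n$ form a space of dimension $n+\delta+1-\mathsf g$, by the Riemann--Roch theorem. This space meets $W$ in $W_n$, which gives the codimension.

The two inclusions follow from the end of (ii), once we know that $W$ and $W[r]$ have the same least order at every $\q\ne o,p$. Suppose they do not. Then the leading coefficient at $\q$, a functional $l_\q$ on $V$, agrees on $W$ with a nonzero combination $l_o$ of Taylor coefficients at $o$. The functionals $(l_\q-l_o)X^j$, $j\ge0$, vanish on $W$. They are independent on $V$, because their orders at $o$ increase and jets at $o$ and $\q$ can be prescribed independently in $V$. This contradicts the finite codimension.\qed

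Let ${\cal O}$ be the ring of functions in $S$ that are regular outside $p$. The space $V$ is an invertible ${\cal O}$-module, so its submodules are the spaces $\cc V$, where $\cc$ is an ideal.

\begin{pr}\label{cond}
Let $\cc$ be the largest ideal with $\cc V\subset W$. Then $\cc\ne0$, and both $\partial_t$ and $\rho\,\partial_t$ vanish at every zero of $\cc$.
\end{pr}
\pf The space $W$ contains series of every order in $t$. Hence $V[j]/W[j]=V/W$ for every $j$. The function $\Omega$ is a polynomial in $X$ and $Y$, of some degree $N$. So for $j\ge r$ it maps $V[j+N]$ to $V[j]$ and $W[j+N]$ to $W[j]$. It therefore induces an endomorphism of the finite-dimensional space $V/W$.

If $\Phi$ is the characteristic polynomial of this endomorphism, then $\Phi(\Omega)V[j]\subset W$ for large $j$. The left side is a nonzero submodule, so $\cc\ne0$.

By the Leibniz rule, $\cc V+X(\cc V)$ is again a submodule contained in $W$. So $X$ preserves $\cc V$. At a zero of $\cc$ where $\partial_t\ne0$, the operator $X$ would lower the order, which is impossible. In particular $o$ is not a zero of $\cc$. It follows that $\cc V[r]$ is the largest submodule of $W[r]$, and the same argument applies to $Y$.\qed

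We add a remark on the poles of $s$ and $g'/g$, which follows from Proposition~\ref{local}. If $\rho=1$, then $s=Y-X$ has a simple pole at $o$, at most a simple pole at $p$, and no other poles. If $\delta=1$, then $g'/g$ has at most a simple pole at $p$ and exactly one other pole. The latter is the point $\q$ with $\min\nu_\q(W)=-1$, and $dg/g$ has a simple pole with residue $1$ there.

\section{Explicit form of the solutions}

\subsection*{Genus one}
Holomorphic vector fields on $C$ are proportional and have no zeros. Hence $\rho=1$, and $W=V$ by Proposition~\ref{cond}, so that $\delta=1$.

Write $C$ as the $t$-plane modulo a lattice, with $o$ at $t=0$ and $p$ at $t=-\alpha$. Each of the elliptic functions $f'/(rf)$ and $g'/g$ has one pole with residue $1$, and therefore has residue $-1$ at $p$. Up to exponential factors, this gives case III with $[t]=\sigma(t)$.

\subsection*{Genus zero}
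Choose a coordinate $z$ on $C$ with $z(p)=\infty$ and $z(o)=1$. Then $V=\C[z]E$ and $g=\pi(z)E$, where $\pi$ is a polynomial of degree $\delta$. We identify $F(z)E$ with $F(z)$, so that $W$ becomes a subspace of codimension $\delta$ in $\C[z]$. By Proposition~\ref{local},
\begin{equation}\label{XYz}
X=v\,\partial_z+\ell_1,\qquad Y=w\,\partial_z+\ell_2+\frac{r\,v(1)}{1-z}.
\end{equation}
Here $v,w$ are polynomials of degree at most two, $\ell_1,\ell_2$ have degree at most one, $v(1)=w(1)\ne0$ and $\rho=w/v$. The polynomials $\pi$ and $v$ have no common zero. Otherwise all of $W$ would vanish there, contrary to the definition of $V$.

\medskip
{\it The case $\delta=0$.} Now $W_n$ consists of all polynomials of degree at most $n$. Normalize $g(0)=1$ and put $y=(z-1)/v(1)=t+O(t^2)$. Then $m_n=h_ny^ng/n!$. Formulas \eqref{exp} and \eqref{Dexp} become
$$\sum_nP_n(x)\frac{y^n}{n!}=\frac{e^{xt}}{g},\qquad \sum_nQ_n(x)\frac{y^n}{n!}=\frac{f\,e^{x\varphi}}{y^rg}.$$
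This is case II.

\medskip
In the remaining cases $\delta\ge1$, so $\cc$ is a proper ideal. Its zeros are common zeros of $v$ and $w$. Let $K$ be the image of $W$ in $\C[z]/\cc$. It has codimension $\delta$ and contains the unit $\pi$. Every element of $K$ has a representative in $W[j]$, for any $j$. Hence $K$ is stable under both $X$ and $Y$.

\medskip
{\it The case $\delta\ge1$, $\rho=1$.} Suppose first that $s'\in\C(s)$. Since $s'$ is finite wherever $s$ is, it is a polynomial in $s$, and \eqref{ric} applies.

Suppose then that $s'\notin\C(s)$. In particular $s$ has degree two, with poles at $o$ and $p$. The $2k$ functions
$$1,\ s,\ \dots,\ s^k,\qquad s',\ s's,\ \dots,\ s's^{k-2}$$
are independent. They lie in the $(2k+1)$-dimensional space of functions whose only poles are $o$ and $p$, of order at most $k$. Letting $k$ grow, we see that $s$ and $s'$ generate a subalgebra $B$ of codimension at most one in $\C[z]/\cc$.

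The space $K$ is stable under $s=Y-X$ and $s'=[X,Y]$, so it contains $\pi B$. Hence $\delta=1$ and $K=\pi B$. By the maximality of $\cc$, the algebra $B$ contains no nonzero ideal of $\C[z]/\cc$. But the elements of $B$ that annihilate the one-dimensional space $(\C[z]/\cc)/B$ form such an ideal, of codimension one in $B$. Therefore $B=\C$. We conclude that $\cc$ has degree two, that
\begin{equation}\label{Wc}
W=\C\pi+\cc ,
\end{equation}
and that $s$ and $g'/g=X\pi/\pi$ are constant modulo $\cc$. There are two possibilities.

First, $\cc=(v)$ with $\deg v=2$. After a dilation, $e^{2t}$ or $t$ is a coordinate on $C$, according as $v$ has distinct zeros or a double zero. Subtract suitable multiples of $dt=dz/v$ from $df/(rf)$ and $dg/g$. The results are regular at the zeros of $v$. Each has one pole with residue $1$, and hence a pole with residue $-1$ at $p$. This is case III with $[t]=\sinh t$ or $[t]=t$.

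Second, $\cc=(z-z_1)^2$, where $z_1$ is a simple zero of $v$. After a dilation, $u=e^t$ is a coordinate on $C$ that vanishes at $z_1$, and $p$ is a point $u=1/\epsilon\ne1$. The function $g'/g$ has a pole at some point $u=-1/\lambda$, at most a simple pole at $p$, and no linear term at $u=0$. Up to an additive constant it must be
$$\frac{\lambda u}{1+\lambda u}-\frac{\lambda u}{1-\epsilon u}=\frac{H_\lambda'}{H_\lambda}.$$
The same holds for $f'/(rf)$, with $\lambda=-1$. This is case IV.

\medskip
{\it The case $\delta\ge1$, $\rho\ne1$.} Now $v$ and $w$ are not proportional, so they have just one common zero. We place it at $z=0$, so that $\cc=(z^N)$ for some $N$. Modulo constants, $X$ and $Y$ span the same space as two operators of the form
$$A_0=z\partial_z+az+\frac{bz}{1-z},\qquad A_1=z^2\partial_z+cz+\frac{dz}{1-z}.$$
The operator $Y$ has a pole at $z=1$ and $X$ has none. So after shifts and a dilation $X=dA_0-bA_1$, and $d-b=v(1)\ne0$. The vector field of $Y-X$ vanishes at $z=1$, and its pole there is given by \eqref{XYz}. Thus
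\begin{equation}\label{XYA}
X=dA_0-bA_1,\qquad Y=(d-r)A_0-(b-r)A_1 .
\end{equation}
Comparison with $X=\partial_t$ and $Y=(\partial_t-f'/f)/\varphi'$ gives the formulas for $z,\varphi,E$ and $f$ in case V.

It remains to find $\pi$. Regard $K$ as a subspace of $\C[[z]]$ containing $z^N\C[[z]]$, and put $G=e^{-az}(1-z)^b$. Then $A_0(Gz^j)=jGz^j$ and
\begin{equation}\label{A1}
A_1(Gz^j)=Gz^j\left((j+c+d)z+(d-a-b)z^2+(d-b)\frac{z^3}{1-z}\right).
\end{equation}
Invariance under $A_0$ means that, for some finite set $I$ of $\delta$ positive integers,
\begin{equation}\label{KI}
K=\{F:\ \mbox{the coefficient of $z^i$ in $F/G$ vanishes for all }i\in I\}.
\end{equation}
Here $0\notin I$ because $\pi(0)\ne0$. Since $d\ne b$, formula \eqref{A1} with $j=0$ gives $I\subset\{1,2\}$. By \eqref{A1} again, the space \eqref{KI} is invariant under $A_1$ exactly in the following cases:
$$\begin{array}{ll}
I=\{1\}, & c+d=0;\\
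I=\{1,2\},\quad & c+d=0,\quad a+b=d;\\
I=\{2\}, & c+d=-1,\quad a+b=d.
\end{array}$$
We have $G=1-(a+b)z+\frac12\bigl((a+b)^2-b\bigr)z^2+\cdots$. The polynomials of degree at most $\delta$ in $K$ are therefore the multiples of the polynomial $\pi$ listed in V(a), V(b) and V(c), respectively. This completes the proof of the direct statement of Theorem~\ref{main}.

\section{The converse and the regularity conditions}

Let $P_n$ and $Q_n$ be two families of the Meixner class, with generating functions $Ae^{xT}$ and $\tilde Ae^{x\tilde T}$. The operator $P_n\mapsto\frac{n!}{(n-r)!}Q_{n-r}$ takes the first generating function to $y^r$ times the second. So it has the form \eqref{defD}.

In cases III--V we exhibit spaces $K_n$ of dimension $n+1$ such that
$$g\in K_0,\qquad K_n+XK_n\subset K_{n+1},\qquad YK_n[r]\subset K_{n+1}.$$
They are as follows.
\begin{itemize}
\item In the elliptic case, $K_n$ consists of the products $Fg$, with $F$ elliptic, whose only poles are at $t\equiv-\alpha$ and have order at most $n+1$.
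\item In the degenerate cases of III and in IV, $K_n$ consists of the polynomials of degree at most $n+1$ in \eqref{Wc}.
\item In V, $K_n$ consists of the polynomials of degree at most $n+\delta$ in \eqref{KI}.
\end{itemize}
The inclusions in the first item are immediate from the poles of $s$. In the second they hold because $X$ preserves $\cc$, while $s$ and $g'/g$ are constant modulo $\cc$. In the third they follow from \eqref{XYA} and \eqref{A1}. If $\LL$ is regular, then $\dim W_n=n+1$, so $W_n=K_n$. Proposition~\ref{crit} now gives the three-term recurrence relation for the $Q_n$.

It remains to check that these cases really occur. The functional $\LL$ is regular if and only if, for each $n$, the series $g,\dots,X^ng$ are independent and no nonzero combination of them is divisible by $t^{n+1}$. By \eqref{Dexp}, the functional that annihilates $Q_1,Q_2,\dots$ has a series $\tilde g$ with $f\,\tilde g(\varphi)={\rm const}\cdot m_r$. Given their recurrence relation, the $Q_n$ are orthogonal exactly when this functional is regular.

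In case III the element of $K_n$ divisible by $t^n$ is
\begin{equation}\label{mn}
m_n={\rm const}\cdot\frac{[t]^n\,[t+\beta+n\alpha]}{[t+\alpha]^{n+1}} .
\end{equation}
So $\LL$ is regular if and only if $[\beta+n\alpha]\ne0$ for all $n\ge-1$. The $Q_n$ are then the polynomials of the same family, with $\beta$ replaced by $\beta+r\alpha$.

In case IV the corresponding element is $H_{-1}^{\,n}H_{\lambda+n(1-\epsilon)}$. So $\LL$ is regular if $\lambda\ne(n-1)\epsilon$ and $\lambda+n(1-\epsilon)\ne-1$ for all $n\ge0$. The $Q_n$ correspond to $\lambda+r(1-\epsilon)$.

In case V, the series $X^ng$ are independent and the $\eta_n$ are nonzero provided that $\deg\pi=\delta$ and that $X$ and $Y$ raise degrees by exactly one. By \eqref{XYA} the latter holds if, for all $j\ge1$,
$$ad-bc\ne jb,\qquad a(d-r)-(b-r)c\ne j(b-r).$$
Next write $(1-z)^{n+1}/G=1+e_1z+e_2z^2+\cdots$, so that
$$e_1=a+b-n-1,\qquad 2e_2=e_1^2+b-n-1 .$$
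No nonzero element of $K_n$ is divisible by $(1-z)^{n+1}$ if $e_1\ne0$ in case (a), if $e_1^2\ne e_2$ in case (b), and if $e_2\ne0$ in case (c). Each of these conditions removes a hypersurface of parameters. Theorem~\ref{main} is proved.

\medskip
The functionals IV and V have a simple meaning. Expanding in powers of $e^t$, we find
$$H_\lambda=\sum_{j\ge0}(1-j)\,\frac{(-1-\lambda/\epsilon)_j}{j!}\,\epsilon^je^{jt}.$$
This is a Meixner weight multiplied by $1-j$, so that the mass at $j=1$ is deleted. For generic parameters in case V, the series $E$ likewise generates a Meixner weight on the points $jd$. The factor $\pi$ multiplies that weight by $\prod_{i\in I}(j-i)$, because $K$ is spanned by the eigenfunctions of $X$ with eigenvalues $jd$, $j\notin I$.

\section{The elliptic family and the Stieltjes--Carlitz polynomials}

Consider case III with $[t]=\sigma(t)$. Substitute \eqref{mn} into \eqref{Xm} and compare the expansions at $t=0$ and $t=-\alpha$. With $\beta_n=\beta+n\alpha$, we get
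\begin{align*}
u_n&=n^2\bigl(\wp(\alpha)-\wp(\beta_{n-1})\bigr),\\
b_n&=(n+1)\zeta(\beta_n)-n\zeta(\beta_{n-1})-(2n+1)\zeta(\alpha).
\end{align*}
Recurrence coefficients of this form were obtained from the Toda chain in \cite{VZ2}, \cite{Zh2}. Formula \eqref{mn} is a Rodrigues formula for these polynomials: $m_n$ is the $n$-th power of $[t]/[t+\alpha]$ times the series $g$ with shifted parameter.

Part of this family can be described without elliptic functions.

\begin{pr}
Let $0<q<\tau<1$ and $c>0$. Let $P_n(x;c)$ be the monic polynomials orthogonal for the positive weight
$$\frac{\tau^x}{1+c\,q^x},\qquad x\in\mathbb Z .$$
Then, with a nonzero constant $M$ depending only on $q$ and $\tau$,
$$\sum_{k\in\mathbb Z}\frac{\tau^k}{1-q^k/\tau}\,P_n(x+k;c)=M\,n\,P_{n-1}(x;c\tau).$$
\end{pr}
\pf Put $\vartheta(z)=(z;q)_\infty(q/z;q)_\infty$. Kronecker's formula, a special case of Ramanujan's ${}_1\psi_1$ sum \cite{GR}, reads
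$$\sum_{k\in\mathbb Z}\frac{z^k}{1-aq^k}=\frac{(q;q)_\infty^2\,\vartheta(az)}{\vartheta(a)\,\vartheta(z)},\qquad q<|z|<1 .$$
Up to constant factors, the weight and the operator therefore have
$$g=\frac{\vartheta(-c\tau e^t)}{\vartheta(\tau e^t)},\qquad f=\frac{\vartheta(e^t)}{\vartheta(\tau e^t)} .$$
This is equivalent to case III with $r=1$, $e^\alpha=\tau$ and $e^\beta=-c\tau$. Since $m_1/g$ is elliptic, $m_1/f$ is proportional to $\vartheta(-c\tau^2e^t)/\vartheta(\tau e^t)$. This is the series $g$ with $c$ replaced by $c\tau$, and its functional is positive, hence regular.\qed

For $\tau=q^{1/2}$, the values $c=1$ and $c=q^{1/2}$ give the weight $1/(q^{x/2}+q^{-x/2})$ on the integers and, after a shift, on the half-integers. These are the weights of the two Stieltjes--Carlitz families whose moments are generated by the Jacobi functions dn and cn \cite{Car}. In the normalization $g={\rm dn}\,t$ or $g={\rm cn}\,t$, the lowering operator is ${\rm sn}(\partial_x)$, and it takes each of the two families to the other. The Stieltjes--Carlitz polynomials are thus classical in the sense of Hahn. By Theorem~\ref{main}, they and their deformation III are the only elliptic polynomials that any Sheffer operator makes classical.

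\end{document}
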